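# Topological Polygons without Local Compactness

Claude

*Autonomous unpublished manuscript*

## Introduction

A topological polygon is a generalized polygon whose geometric operations are continuous. Abstract $n$-gons exist for every $n\ge3$, but a topology can restrict $n$ severely. Knarr [Kn] proved that $n\in\{3,4,6\}$ for compact polygons which are manifolds. Kramer [K, 3.3.6], building on Löwen's work on planes [L], obtained this conclusion for all *locally compact* polygons of finite positive dimension. He also restricted the dimensions of their point rows and pencils of lines. The later structure theory, for instance [GKK, K2], retains compactness as a standing assumption.

We show that local compactness need not be assumed. For a Hausdorff space $Z$, let $\delta(Z)$ be the supremum of the covering dimensions of its compact subsets.

**Theorem A.** *Let $\mathfrak P$ be an arbitrary topological $n$-gon. Suppose that one of the following conditions holds.*

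*(i) Some open subset $O$ of the point space satisfies $0<\delta(O)<\infty$.*

*(ii) The point space and the line space each have a non-zero homotopy group in some positive degree.*

*Then $\mathfrak P$ is compact and connected, and $n\in\{3,4,6\}$. The point rows and the pencils are weakly homotopy equivalent to spheres $\mathbb S^m$ and $\mathbb S^{m'}$. Moreover,*

- *if $n=3$, then $m=m'\in\{1,2,4,8\}$;*
- *if $n=4$ and $m,m'>1$, then $m=m'\in\{2,4\}$ or $m+m'$ is odd;*
- *if $n=6$, then $m=m'\in\{1,2,4\}$.*

Kramer's polygons satisfy both conditions, so either half of Theorem A extends his restrictions. Condition (i) holds, for example, whenever the point space is homeomorphic to a subset of some $\mathbb R^k$ and contains an arc. Condition (ii) involves neither compactness, nor dimension, nor metrizability. It shows, for instance, that every map of a sphere $\mathbb S^k$, $k\geq1$, into the point space of a topological pentagon is null-homotopic.

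One might hope that every connected polygon of finite dimension has $n\in\{3,4,6\}$. This is false, and neither inequality in (i) can be omitted.

**Theorem B.** *For every $n\ge3$ there exist separable metrizable topological $n$-gons of each of the following kinds:*

*(a) path-connected, with a point space which is a countable union of finite-dimensional compact sets;*

*(b) connected, with point space and line space of dimension $1$.*

The methods are as follows. Gleason and Palais [GP] proved that a finite-dimensional, locally arcwise connected group is locally compact; Banakh and Zdomskyy [BZ] treat continua in place of arcs. The underlying idea is that a compact set of maximal dimension cannot be pushed off itself. We show that the weak algebraic operations of a polygon suffice for this argument, and that they supply the local connectedness. This reduces (i) to Kramer's theorem.

For (ii), a filtration by Schubert varieties transfers the hypothesis to the point rows and pencils, and these turn out to be compact homology spheres. We then use Knarr's double mapping cylinder and a theorem of Grove and Halperin [GH]. The examples combine a topological version of Tits' free construction [T] with the spaces of Anderson and Keisler [AK].

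One case remains undecided. If $n$ is even and only one of the two spaces in (ii) has a non-zero homotopy group, I do not know whether $n\in\{4,6\}$.

Chapter 1 recalls the facts about topological polygons that we need. Chapters 2 and 3 prove the two halves of Theorem A, and Chapter 4 proves Theorem B. The purely topological tools are collected in Chapter 5.

### Notation

| | |
|---|---|
| $\mathbb I$ | unit interval |
| $\dim$ | covering dimension |
| continuum | compact connected Hausdorff space with more than one point |
| $H_\bullet$ | singular homology |
| $\check H^\bullet$, $\check H_c^\bullet$ | Čech cohomology, and its version with compact supports |

Coefficients are integral unless stated otherwise. Note that $\delta(Z)>0$ if and only if $Z$ contains a continuum.

## 1 Topological polygons

We list some results from the first two chapters of [K], and derive from them a contraction of the affine panels (1.2.1).

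### 1.1 Schubert cells

Let $n\geq 3$. A generalized $n$-gon $\mathfrak P=(\mathcal P,\mathcal L,\mathcal F)$ has points $\mathcal P$, lines $\mathcal L$ and flags $\mathcal F\subseteq\mathcal P\times\mathcal L$. Its incidence graph on $\mathcal V=\mathcal P\sqcup\mathcal L$ has diameter $n$, girth $2n$, and all valencies at least $3$. We write $d$ for the distance. A *chain* is a walk in this graph; it is *non-stammering* if it never backtracks.

The set $\mathcal V_x$ of neighbours of a vertex $x$ is a *panel*, that is, a point row or a pencil. An *affine panel* is a panel with one element removed.

If $d(x,y)=n-1$, let $f(x,y)$ be the neighbour of $y$ which is nearest to $x$. The polygon is *topological* if $\mathcal P$ and $\mathcal L$ carry topologies, not both indiscrete, for which $f$ is continuous. Every topological polygon has the following properties.

**(T1)** The spaces $\mathcal P,\mathcal L,\mathcal F$ are Hausdorff, and $\mathcal F\to\mathcal P$ and $\mathcal F\to\mathcal L$ are locally trivial bundles. Panels are doubly homogeneous. Panels of the same type are homeomorphic, and for odd $n$ all panels are. [K, 2.0.2, 2.1.4, 2.1.8]

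**(T2)** Let $z_0,z_1$ be incident. The ends of the non-stammering chains $(z_0,z_1,y_2,\dots,y_n)$ are the vertices opposite $z_0$. They form an open set, called a *big cell*. It is homeomorphic to a product of $n-1$ affine panels of alternating types. The first coordinate can be taken to be $y_2\in\mathcal V_{z_1}-\{z_0\}$. Prescribing the first $r$ coordinates is the same as prescribing $y_2,\dots,y_{r+1}$. [K, 1.7.2, 2.0.2, 2.1.3]

**(T3)** A flag determines a partition of $\mathcal P$ into *Schubert cells* $C_0,\dots,C_{n-1}$, and the sets $X_k=C_0\cup\dots\cup C_k$ are closed. Write the flag as $(u,v)$, ordered according to the parity of $k$. Then $C_k$ consists of the ends of the non-stammering chains $(u,v,y_2,\dots,y_{k+1})$, and
$$X_k=\{q\in\mathcal P\mid d(v,q)\le k\},\qquad X_{k-1}=\{q\in\mathcal P\mid d(u,q)\le k-1\}.$$
There are corresponding decompositions of $\mathcal L$ and $\mathcal F$. [K, 1.7.1, 2.1.11]

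**(T4)** If a panel has a (path-)connected subset with more than one element, then all panels and $\mathcal P,\mathcal L,\mathcal F$ are (path-)connected. In the path-connected case they are locally contractible. [K, 2.2.1–2.2.5]

**(T5)** A connected polygon with locally compact panels is compact and metrizable. [K, 2.4.3, 2.5.5]

### 1.2 The algebraic operations

Let $K$ be an affine panel with a base point $0$, and put $K^*=K-\{0\}$. By [K, 1.8, 2.0.2] there are continuous operations $+$ and $-$ on $K$ with
$$x+0=0+x=x,\qquad (x+y)-y=(x-y)+y=x.$$
In particular $x-0=x$, and $x-y=0$ if and only if $x=y$.

There is also a pointed affine panel $K'$, of the other type if $n$ is even, with the following property. For each choice of $1\in K'-\{0\}$ there is a continuous multiplication $K\times K'\to K$ satisfying
$$x\bullet0=0\bullet y=0,\qquad x\bullet1=x.$$

**1.2.1 Lemma** *Suppose that $\mathcal P$ contains a continuum. For every pointed affine panel $K$ there are a continuum $C$, points $0,1\in C$, and a continuous map $K\times C\to K$, $(x,t)\mapsto x_t$, such that*
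$$x_0=0_t=0,\qquad x_1=x.$$
*If $\mathcal P$ contains a non-constant path, then we may take $C=\mathbb I$.*

*Proof.* Every non-empty open subset of a continuum contains a continuum. Hence some big cell contains one. Projecting to a suitable factor, we find one in an affine panel.

Suppose first that $K'$ is of the type of this panel. By double homogeneity, $K'$ contains a continuum $C$ through $0$. Choose $1\in C-\{0\}$ and put $x_t=x\bullet t$. For $b\in K^*$, the set $b\bullet C$ is a continuum in $K$. Thus affine panels of both types contain continua, and the construction applies to every $K$. The same argument works for paths. $\square$

## 2 Finite-dimensional polygons

A bound on the dimension of compact subsets forces a panel to be locally compact (2.1.1). This gives the first half of Theorem A (2.1.2).

### 2.1 Local compactness

**2.1.1 Proposition** *Suppose that $\mathcal P$ contains a continuum. If an affine panel $K$ has a non-empty open subset $O$ with $\delta(O)<\infty$, then $K$ is locally compact.*

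*Proof.* Choose $C$ as in 1.2.1. Choose a compact pair $(A,B)$ in $O$ and a point $a\in A-B$ as in 5.1.1. Let $U$ be the set of all $x\in K$ such that
$$x_t+A\subseteq O\quad\text{and}\quad a\notin x_t+B\qquad\text{for all }t\in C.$$
Since $A,B,C$ are compact, $U$ is open. It contains $0$.

For $x\in U$, the map $h_t(z)=x_t+z$ is a deformation of $A$ in $O$ which keeps $B$ away from $a$. By 5.1.1 we have $a\in h_1(A)$. So $a=x+z$ for some $z\in A$, and therefore $x=a-z$. Thus $U$ lies in the compact set $\{a-z\mid z\in A\}$. Since $K$ is homogeneous, it is locally compact. $\square$

**2.1.2 Theorem** *Suppose that $0<\delta(O)<\infty$ for some open set $O\subseteq\mathcal P$. Then $\mathfrak P$ is compact, connected and finite-dimensional, and all conclusions of Theorem A hold.*

*Proof.* The point space contains a continuum, so $\mathfrak P$ is connected by 1.2.1 and (T4). By (T2), the set $O$ contains a product of non-empty open subsets of affine panels. Both types occur, because $n-1\ge2$. Hence 2.1.1 applies to both types of panels, and $\mathfrak P$ is compact and metrizable by (T5).

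By homogeneity, each panel is a finite union of compact sets of finite dimension. So the panels have finite positive dimension. The remaining assertions now follow from [K, 3.1.5, 3.3.6]. $\square$

**2.1.3 Corollary** *Suppose that $\mathcal P$ is completely metrizable, contains a continuum, and is a countable union of closed finite-dimensional subsets. Then $\mathfrak P$ is compact and $n\in\{3,4,6\}$.*

*Proof.* By Baire's theorem, one of the closed subsets contains a non-empty open set $O$. By 1.2.1 and (T2), every point lies in a continuum. Hence $O$ contains a continuum, and 2.1.2 applies. $\square$

## 3 Homotopy properties

In this chapter nothing is assumed about dimension. We first study the local homology of a panel (3.1.1, 3.1.2), and then relate it to the point space (3.2.1). The second half of Theorem A is proved in 3.3.2.

Until 3.3.2, the polygon $\mathfrak P$ is assumed to be path-connected. By 1.2.1, all affine panels and all big cells are then contractible.

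### 3.1 Panels

**3.1.1 Lemma** *If the affine panel $K$ is not locally compact, then $K^*$ is weakly contractible.*

*Proof.* Let $g:\mathbb S^j\to K^*$ be a map, $j\ge0$. Extend it to a map $\bar g$ of the disk into $K$. The set
$$U=\{x\in K\mid x_t\notin g(\mathbb S^j)\text{ for all }t\in\mathbb I\}$$
is an open neighbourhood of $0$. It is not contained in any compact set, so some $x\in U$ lies outside the image of $\bar g$. Now $g-x_t$ is a homotopy in $K^*$ from $g$ to $g-x$. The latter map has the extension $\bar g-x$, which also takes its values in $K^*$. $\square$

The next proof imitates the factorization of a quarter turn into three shears.

**3.1.2 Lemma** *For every field $k$, the vector space $H_\bullet(K,K^*;k)$ has dimension at most $1$.*

*Proof.* Consider the three homotopies which send $(x,y)\in K\times K$ to
$$(x,\ y-x_t),\qquad \big((y-x)_t+x,\ y-x\big),\qquad (y,\ y_{1-t}-x).$$
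Each ends where the next begins. At every time, the preimage of $(0,0)$ is $\{(0,0)\}$. Hence the identity of the pair $(K,K^*)\times(K,K^*)$ is homotopic to $(x,y)\mapsto(y,\iota x)$, where $\iota x=0-x$. By the Künneth theorem,
$$a\otimes b=\pm\, b\otimes\iota_*a$$
for all homogeneous classes $a,b$. So any two non-zero homogeneous classes are proportional. $\square$

**3.1.3 Proposition** *Suppose that for neither type of panel the space $K^*$ is acyclic. Then $\mathfrak P$ is compact, and every panel is weakly equivalent to a sphere of positive dimension.*

*Proof.* Compactness follows from 3.1.1 and (T5). Let $R=K\cup\{\infty\}$ be a panel. It is the union of the contractible open sets $K$ and $R-\{0\}$, which meet in $K^*$. Thus $R$ is weakly equivalent to the suspension of $K^*$, and
$$\tilde H_\bullet(R)\cong H_\bullet(K,K^*)\ne0.$$
These groups are finitely generated in each degree, by 5.2.1. Any $p$-torsion would give two independent classes mod $p$, contrary to 3.1.2. Hence $R$ has the homology of a sphere $\mathbb S^m$, and $m\ge1$ since $R$ is path-connected.

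If $m>1$, then $K^*$ is path-connected. So $R$ is simply connected, and the Hurewicz and Whitehead theorems apply. If $m=1$, then $K^*$ has two path components, both acyclic, and its suspension is weakly equivalent to $\mathbb S^1$. $\square$

### 3.2 The point space

**3.2.1 Proposition** *There is a point row $R$ such that $\pi_1R\to\pi_1\mathcal P$ is surjective. If $K^*$ is acyclic for the affine point rows $K$, then $\mathcal P$ is weakly contractible.*

*Proof.* In the notation of (T3), put $U_k=\mathcal P-X_k$ and $U_{-1}=\mathcal P$. Then $U_{n-2}$ is a big cell.

Let $0\le k\le n-2$ and $r=n-1-k$. Choose a non-stammering chain $(z_0,\dots,z_{r+1})$ with $z_r=u$ and $z_{r+1}=v$. Let $W\subseteq\mathcal P$ be the big cell opposite $z_0$. It contains $C_k$. It misses $X_{k-1}$, whose points have distance at most $r+k-1=n-2$ from $z_0$. Hence
$$U_{k-1}=U_k\cup W,\qquad U_k\cap W=W-C_k .$$
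By (T2),
$$(W,\ W-C_k)\cong(N,\ N-\{0\})\times Y,\tag{$*$}$$
where $N$ is a product of $r$ affine panels and $Y$ is contractible. The first factor of $N$ is homeomorphic to an affine point row. Indeed, $z_1$ is a line if $n$ is even, and all panels are homeomorphic if $n$ is odd.

Consider $k=n-2$. Here $z_0$ and $v$ are distinct neighbours of $u$. The set $U_{n-3}$ consists of the points $q$ with $d(q,u)=n-1$. Its subsets $U_{n-2}$ and $W$ are given by $f(q,u)\neq v$ and $f(q,u)\ne z_0$, respectively. On $W$, the map $f(\cdot,u)$ is the first coordinate.

Let $R$ be the point row of a line opposite $u$. Then $f(\cdot,u):R\to\mathcal V_u$ is a homeomorphism. So $R$ meets each of the contractible sets $U_{n-2}$ and $W$ in an affine panel. It meets their intersection $K^*\times Y$ in the graph of a map $K^*\to Y$. All three inclusions are homotopy equivalences, and therefore $R\to U_{n-3}$ is a weak equivalence.

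For $k\le n-3$ we have $r\ge2$, so $N-\{0\}$ is path-connected. By van Kampen's theorem, $\pi_1U_k\to\pi_1U_{k-1}$ is surjective. This proves the first assertion.

If $K^*$ is acyclic, then excision, $(*)$ and the Künneth theorem give $H_\bullet(U_{k-1},U_k)=0$ for all $k$. Thus $\mathcal P$ is acyclic. Also $R$ is simply connected, and hence so is $\mathcal P$. $\square$

### 3.3 The double mapping cylinder

Let $D\mathcal F$ be the double mapping cylinder of $\mathcal P\leftarrow\mathcal F\to\mathcal L$. We use the filtration of [Kn] and [K, 3.3]. Our spaces are not known to be ANRs, so we work with compactly supported cohomology.

**3.3.1 Proposition** *Suppose that $\mathfrak P$ is compact, with point rows and pencils weakly equivalent to $\mathbb S^m$ and $\mathbb S^{m'}$. Put $s=n(m+m')/2$. Then $D\mathcal F$ is weakly equivalent to $\mathbb S^{s+1}$, and $H^j(\mathcal F;G)=0$ for $j>s$ and every abelian group $G$.*

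*Proof.* A panel is the one-point compactification of an affine panel $K$. By 5.2.1, $\check H^\bullet_c(K)$ is therefore a single copy of $\mathbb Z$, in degree $m$ or $m'$.

By [K, 1.7], the flag space has one Schubert cell of length $0$, two of each length $0<k<n$, and one of length $n$. A cell of length $k$ is a product of $k$ affine panels of alternating types. Its compactly supported cohomology is thus a single copy of $\mathbb Z$ in a degree at most $s$. For $k=n$ this degree is $s$; note that $m=m'$ if $n$ is odd. Adjoining the cells in order of length filters $\mathcal F$ by closed sets. The assertion about $\mathcal F$ follows.

The double mapping cylinders of these closed sets filter $D\mathcal F$, starting with an interval. Let $C$ be a cell of length $0<k<n$. One of the two projections maps $C$ homeomorphically onto a new Schubert cell of $\mathcal P$ or $\mathcal L$. The other maps it into the part already constructed. So the set added at this step is homeomorphic to $C\times[0,1)$, and its compactly supported cohomology vanishes. The last cell $C$ adds $C\times(0,1)$. Hence $D\mathcal F$ has the Čech cohomology of $\mathbb S^{s+1}$.

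Locally, $D\mathcal F$ is the product of an open subset of $\mathcal P$ or $\mathcal L$ with the open cone over a panel. It is therefore locally contractible, and by 5.2.1 it has the singular homology of $\mathbb S^{s+1}$.

Since the panels are path-connected, $\pi_1\mathcal F$ maps onto $\pi_1\mathcal P$ and onto $\pi_1\mathcal L$. By van Kampen's theorem, $\pi_1\mathcal P\to\pi_1D\mathcal F$ is surjective. Every point row bounds a cone in $D\mathcal F$, so 3.2.1 shows that $D\mathcal F$ is simply connected. $\square$

**3.3.2 Theorem** *Let $\mathfrak P$ be any topological $n$-gon. If $\pi_i\mathcal P\neq0$ and $\pi_j\mathcal L\ne0$ for some $i,j\ge1$, then all conclusions of Theorem A hold. If $n$ is odd, the condition on $\mathcal P$ suffices.*

*Proof.* There is a non-constant path in $\mathcal P$, so $\mathfrak P$ is path-connected by 1.2.1 and (T4). By 3.2.1 and its dual, $K^*$ is acyclic for neither type of panel. For odd $n$ the dual statement is not needed. By 3.1.3, the polygon is compact, and 3.3.1 applies.

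Pass to CW approximations. The map $\mathcal F\to D\mathcal F\simeq\mathbb S^{s+1}$ is null-homotopic, since all the obstruction groups $H^k(\mathcal F;\pi_k\mathbb S^{s+1})$ vanish. Its homotopy fibre is therefore
$$\Phi\simeq\mathcal F\times\Omega\mathbb S^{s+1}.$$
Modulo nilpotent elements, $H^\bullet(\Phi;\mathbb Q)$ is a polynomial ring on one generator. The generator has degree $s$ if $s$ is even, and degree $2s$ if $s$ is odd. This degree is the number $e$ of 5.2.2.

If $s$ is even, then $2e/(m+m')=n$, and 5.2.2 gives the stated restrictions. If $s$ is odd, then $2e/(m+m')=2n\ge6$, and 5.2.2 forces $n=3$ and $m=m'=1$. $\square$

Kramer's classification of point homogeneous polygons extends accordingly.

**3.3.3 Corollary** *Let $\mathfrak P$ satisfy (i) or (ii) of Theorem A, and suppose that a group of continuous automorphisms is transitive on its points. If $n\ne4$ or $m=m'$, then $\mathfrak P$ is a compact connected Moufang polygon.*

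*Proof.* The polygon is compact and connected, so [K, 5.2.8] applies. $\square$

## 4 Free polygons

We prove Theorem B. The free completion of a partial polygon is carried out in compact families, in such a way that new chains converge to the chains already present. This gives the path-connected examples (4.1.4). The one-dimensional examples are subpolygons of these (4.2.2). We fix $n\ge3$.

### 4.1 Free completion

By a *compact partial $n$-gon* we mean a connected bipartite graph without cycles of length less than $2n$, whose two vertex classes are compact metrizable spaces and whose incidence relation is closed. Let $V$ be its vertex space. The sets $\{d\le k\}\subseteq V\times V$ are compact.

A *box* is a product $A\times B$ of compact subsets of $V$ on which
$$d\ge n-1\quad\text{and}\quad d\equiv n-1\pmod 2 .$$
In particular $A\cap B=\emptyset$. The $(n-1)$-chains from $A$ to $B$ form a compact space, which maps bijectively onto
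$$E=\{(x,y)\in A\times B\mid d(x,y)=n-1\}.$$
So $E$ is compact, and the chain joining a pair in $E$ depends continuously on that pair.

We use two operations.

*Thickening.* Add a disjoint copy $\{v^+\mid v\in V\}$ of $V$, and join $v^+$ to $v$.

*Filling a box.* Attach $A\times B\times\{1,\dots,n-2\}$ to $V$ along $E\times\{1,\dots,n-2\}$. The attaching map sends $(x,y,k)$ to the $k$-th interior vertex of the $(n-1)$-chain from $x$ to $y$. For all $(x,y)\in A\times B$, declare
$$x,\ (x,y,1),\ \dots,\ (x,y,n-2),\ y$$
to be a chain. For $(x,y)\notin E$ we call it a *new chain*.

**4.1.1 Lemma** *Both operations yield compact partial $n$-gons in which $V$ is imbedded. They create no new non-stammering chains of length less than $n-1$ between old vertices. In particular, boxes remain boxes.*

*Proof.* This is clear for thickening. For filling, the adjunction space is compact and metrizable. The incidence relation is a finite union of continuous images of compact sets, so it is closed.

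New vertices have valency $2$. So a cycle, or a non-stammering chain with old ends, which contains a new vertex contains a whole new chain. This gives the second assertion.

The ends of a new chain had distance at least $n+1$. Hence a cycle containing exactly one new chain has length at least $2n$. Two new chains do not have the same pair of ends. Hence a cycle containing exactly two has length greater than $2n-2$, and its length is even. A cycle containing three or more has length at least $3n-3\ge2n$. $\square$

Let $V_0$ consist of one line whose point row is the square $D=\mathbb I^2$. We construct $V_0\subseteq V_1\subseteq\cdots$, applying one operation at each step. For each $j$, choose countably many boxes in $V_j\times V_j$ whose interiors cover the open set
$$\Omega_j=\{d\ge n-1,\ d\equiv n-1 \bmod 2\}.$$
By a diagonal enumeration, we arrange that each chosen box is filled at some later step, and that thickening occurs infinitely often. Put $\mathcal V=\bigcup_jV_j$.

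**4.1.2 Lemma** *The graph $\mathcal V$ is a generalized $n$-gon. In the weak topology determined by the $V_j$, the domain $\Omega$ of $f$ is open and $f$ is continuous.*

*Proof.* There are no cycles of length less than $2n$, and all valencies are infinite. Any two vertices whose distance has the parity of $n-1$ have distance at most $n-1$. Hence $\mathcal V$ is a generalized $n$-gon.

Since the $V_j$ are compact, $\mathcal V\times\mathcal V$ has the weak topology determined by the $V_j\times V_j$. By 4.1.1 we have $\Omega\cap(V_j\times V_j)=\Omega_j$, so $\Omega$ is open. Once a box has been filled, it coincides with its set $E$, so $f$ is continuous on it. Thus $f$ is continuous on each $\Omega_j$, and hence on $\Omega$. $\square$

**4.1.3 Lemma** *There is a coarser, separable metrizable topology on $\mathcal V$ which makes it a topological $n$-gon. It induces the given topology on each $V_j$.*

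*Proof.* The weak topology is normal and Hausdorff. Every open subset of $\mathcal V\times\mathcal V$ is $\sigma$-compact. It is therefore a countable union of sets $\{g>0\}\times\{h>0\}$, where $g,h:\mathcal V\to\mathbb I$ are continuous.

Apply this to the complement of the diagonal. We obtain a countable family $G_0$ of continuous functions which separates points. Include in $G_0$ the characteristic function of the point space.

Given $G_i$, choose a countable base for the topology it generates. Express $f^{-1}(U)$ in the above form for each basic set $U$. Adjoin the functions used to $G_i$, to obtain $G_{i+1}$.

The countable family $\bigcup_iG_i$ generates a separable metrizable topology in which $f$ is continuous. Being Hausdorff and coarser than the weak topology, it agrees with the latter on each compact set $V_j$. $\square$

We use this topology from now on. To each vertex we assign a finite *support* in $D$. The initial line has empty support, and a point $z\in D$ has support $\{z\}$. For new vertices put
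$$\operatorname{supp}v^+=\operatorname{supp}v,\qquad \operatorname{supp}(x,y,k)=\operatorname{supp}x\cup\operatorname{supp}y .$$

**4.1.4 Theorem** *The polygon $\mathcal V$ is path-connected. It is a countable union of compact sets $Y$, each of which has an imbedding $e:Y\to D^k$, for some $k\geq0$, such that $\operatorname{supp}v$ is the set of entries of $e(v)$. In particular, Theorem B(a) holds.*

*Proof.* One point row contains $D$, so (T4) gives path-connectedness.

The second assertion holds for $V_0$, and it is preserved by thickening. When a box is filled, the new vertices form $n-2$ copies of the $\sigma$-compact space $(A\times B)-E$. Cover this space by countably many compact sets, each contained in a product $Y\times Y'$ of sets already constructed. On these use the imbeddings $e\times e'$. $\square$

### 4.2 One-dimensional subpolygons

For $X\subseteq D$, let $\mathcal V(X)$ be the set of vertices whose support lies in $X$.

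**4.2.1 Lemma** *The set $\mathcal V(X)$ is a sub-$n$-gon of $\mathcal V$.*

*Proof.* Thickening gives every vertex of $\mathcal V(X)$ infinitely many neighbours in $\mathcal V(X)$. It remains to show that a non-stammering chain $c$ of length at most $n-1$, with ends in $\mathcal V(X)$, lies in $\mathcal V(X)$. We use induction on the least $j$ with $c\subseteq V_j$. The case $j=0$ is clear.

Suppose that $V_j$ arises by thickening. A new vertex $v^+$ can only be an end of $c$, and its neighbour $v$ has the same support. Remove such ends and apply the induction hypothesis.

Suppose that $V_j$ arises by filling. If $c$ contains a whole new chain, then it equals that chain, and the definition of the support gives the claim. Otherwise $c$ meets the interior of a new chain only if an end of $c$ lies in that interior. In that case the whole new chain, including its two old ends, belongs to $\mathcal V(X)$. Removing the new vertices from $c$ thus leaves either nothing or a chain in $V_{j-1}$ with ends in $\mathcal V(X)$. $\square$

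**4.2.2 Theorem** *Let $X\subseteq D$ be as in 5.1.2. Then $\mathcal V(X)$ is a connected topological $n$-gon whose point space and line space have dimension $1$. Thus Theorem B(b) holds.*

*Proof.* One point row contains the connected set $X$. By (T4), the point space and the line space are connected, so they have positive dimension.

For $Y$ and $e$ as in 4.1.4, the set $Y\cap\mathcal V(X)=e^{-1}(X^k)$ is closed in $\mathcal V(X)$ and imbeds in $X^k$. It therefore has dimension at most $1$. By the countable sum theorem, $\dim\mathcal V(X)\le1$. $\square$

## 5 Miscellanies

The results of this chapter do not involve polygons. The first two are variants of known arguments, and we prove them in the form used above.

### 5.1 Dimension

**5.1.1 Lemma** (cp. [GP], [BZ]) *Let $O$ be a non-empty Hausdorff space with $\delta(O)<\infty$. There are a compact pair $(A,B)$ in $O$ and a point $a\in A-B$ with the following property. Let $C$ be a continuum with points $0,1$, and let $h:A\times C\to O$ be continuous. If $h_0$ is the inclusion and $a\notin h(B\times C)$, then $a\in h_1(A)$.*

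*Proof.* There is a largest $q\le\delta(O)$ such that some compact pair $(A,B)$ in $O$ carries a non-zero class $\alpha\in\check H^q(A,B)$. By the continuity of Čech cohomology and Zorn's lemma, we may assume that $\alpha$ restricts to zero on $(A',B)$ for every closed $A'$ with $B\subseteq A'\subsetneq A$. Choose any $a\in A-B$.

Given $h$, put $Y=h(A\times C)$ and $Z=h(B\times C)\cup h_1(A)$. Suppose that $a\notin Z$. Then $\alpha$ vanishes on $(A\cap Z,B)$, so it comes from
$$\check H^q(A,A\cap Z)\cong\check H^q(A\cup Z,Z).$$
Since $\check H^{q+1}(Y,A\cup Z)=0$, there is a class $\beta\in\check H^q(Y,Z)$ with $h_0^*\beta=\alpha$.

By continuity of Čech cohomology, $h_t^*\beta\in\check H^q(A,B)$ is locally constant in $t$. Since $C$ is connected, it is constant. But $h_1^*\beta=0$, because $h_1(A)\subseteq Z$. This is a contradiction. $\square$

**5.1.2 Lemma** (cp. [AK]) *There is a connected set $X\subseteq\mathbb I^2$ with more than one point such that $\dim X^k\le1$ for all $k$.*

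*Proof.* For each $k\ge1$ choose generic linear coordinates on $(\mathbb R^2)^k$. We require that any two of the coordinates be independent on each of the finitely many planes
$$\{(\varepsilon_1z,\dots,\varepsilon_kz)\mid z\in\mathbb R^2\},\qquad 0\ne\varepsilon\in\{0,1\}^k.$$
Call a $k$-tuple *bad* if at least two of its coordinates are rational. The tuples which are not bad form a Nöbeling space of dimension $1$.

Index the continua in $\mathbb I^2$ by the ordinals $\xi<2^{\aleph_0}$. Recursively choose $x_\xi$ in the $\xi$-th continuum, so that no tuple from $\{x_\eta\mid\eta\le\xi\}$ is bad. To see that this is possible, fix the positions occupied by $x_\xi$, the other entries, two coordinates, and their rational values. These data exclude at most one choice of $x_\xi$. There are fewer than $2^{\aleph_0}$ such data.

The set $X$ of all $x_\xi$ satisfies $\dim X^k\le1$, and it meets every continuum in the square. If $X$ were disconnected, some closed set disjoint from $X$ would separate the square. Every such set contains a continuum, which is impossible. $\square$

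### 5.2 Cohomology and homotopy

**5.2.1 Proposition** *For a compact, metrizable, locally contractible space, Čech and singular cohomology agree, and the integral homology and cohomology groups are finitely generated in each degree.*

For cohomology see [B, II.17, III.1]. The statement on homology then follows from [H, 3F.12]. $\square$

**5.2.2 Theorem (Grove–Halperin)** [GH, §1] *Let $B_0\leftarrow E\to B_1$ be maps of path-connected spaces whose homotopy fibres are weakly equivalent to $\mathbb S^m$ and $\mathbb S^{m'}$, where $m,m'\geq1$. Suppose that the double mapping cylinder $DE$ is weakly equivalent to a simply connected sphere.*

*Then the rational cohomology ring of the homotopy fibre of $E\to DE$ is the tensor product of a finite-dimensional algebra with $H^\bullet(\Omega\mathbb S^{e+1};\mathbb Q)$, for some even $e>0$. The number $g=2e/(m+m')$ lies in $\{1,2,3,4,6\}$, and:*

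- *if $g=3$, then $m=m'\in\{2,4,8\}$;*
- *if $g=4$, then $\min\{m,m'\}=1$, or $m+m'$ is odd, or $m=m'\in\{2,4\}$;*
- *if $g=6$, then $m=m'\in\{1,2,4\}$.*

This is read off from their list of the rational homotopy types of the fibre. A factor $\Omega\mathbb S^{2k}$ in that list is rationally equivalent to $\mathbb S^{2k-1}\times\Omega\mathbb S^{4k-1}$. $\square$

## Bibliography

[AK] R. D. Anderson and J. E. Keisler, An example in dimension theory, *Proc. Amer. Math. Soc.* 18 (1967).

[BZ] T. Banakh and L. Zdomskyy, Closed locally path-connected subspaces of finite-dimensional groups are locally compact, *Topology Proc.* 36 (2010).

[B] G. E. Bredon, *Sheaf Theory*, 2nd ed., Springer, 1997.

[GP] A. M. Gleason and R. S. Palais, On a class of transformation groups, *Amer. J. Math.* 79 (1957).

[GH] K. Grove and S. Halperin, Dupin hypersurfaces, group actions and the double mapping cylinder, *J. Differential Geom.* 26 (1987).

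[GKK] T. Grundhöfer, N. Knarr and L. Kramer, Flag-homogeneous compact connected polygons I, II, *Geom. Dedicata* 55 (1995) and 83 (2000).

[H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[Kn] N. Knarr, The nonexistence of certain topological polygons, *Forum Math.* 2 (1990).

[K] L. Kramer, *Compact Polygons*, Dissertation, Tübingen, 1994; arXiv:math/0104064.

[K2] L. Kramer, *Homogeneous spaces, Tits buildings, and isoparametric hypersurfaces*, Mem. Amer. Math. Soc. 158 (2002).

[L] R. Löwen, Topology and dimension of stable planes: on a conjecture of H. Freudenthal, *J. Reine Angew. Math.* 343 (1983).

[T] J. Tits, Endliche Spiegelungsgruppen, die als Weylgruppen auftreten, *Invent. Math.* 43 (1977).
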